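\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Harmonic measure and the structure of the escaping set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{30D05, 37F10}

\begin{abstract}
Rippon and Stallard proved that if the escaping set $I(f)$ of a transcendental entire function is disconnected, then $I(f)\setminus D$ has uncountably many unbounded components whenever the disc $D$ meets the Julia set, and that the same holds for the fast escaping set. We give a short proof, in which Beurling's estimate for harmonic measure replaces Wiman--Valiron theory and the construction of Eremenko points. The same argument shows that the set $A_R(f)$ is either connected for every admissible $R$ or has uncountably many components for every admissible $R$. An example shows that in the first case $A_R(f)$ need not be a spider's web.
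\end{abstract}

\maketitle

\section{Introduction}
Throughout, $f$ is a transcendental entire function, $f^n$ is its $n$th iterate and $J(f)$ is its Julia set. The {\it escaping set}
\[
I(f)=\{z: f^n(z)\to\infty \text{ as } n\to\infty\}
\]
was introduced by Eremenko \cite{E}. His conjecture that it has no bounded components has been disproved by Mart\'i-Pete, Rempe and Waterman (see \cite{MRW}), but it prompted a detailed study of the topology of $I(f)$, which is surveyed in \cite{BR}.

Much of that study rests on the {\it fast escaping set} $A(f)$; see \cite{BH,RS12}. Write $M(r)=M(r,f)=\max_{|z|=r}|f(z)|$, and let $R(f)$ be the infimum of those $R$ for which $M(r)>r$ on $[R,\infty)$. For $R>R(f)$, put
\[
A_R(f)=\{z:|f^n(z)|\ge M^n(R)\text{ for } n\ge0\},\qquad A(f)=\bigcup_{k\ge0}f^{-k}(A_R(f)).
\]
The set $A(f)$ does not depend on $R$, and both $A(f)$ and $I(f)$ are completely invariant. By an {\it unbounded continuum} we mean a closed, connected, unbounded subset of $\C$.

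Our main purpose is to give a short proof of the following theorem of Rippon and Stallard \cite[Theorems 1.1 and 1.2]{RS17}. All numbered references to their paper are to the arXiv version of March 2017.

\begin{theorem}\label{main}
Let $X$ be $I(f)$ or $A(f)$. Assume that $X^c$ contains an unbounded continuum, as it does if $X$ is disconnected, and let $D$ be an open disc that meets $J(f)$. Then there is an uncountable family of unbounded components of $X\setminus D$, each meeting $\partial D$, such that any two of them are separated in $\C\setminus D$ by the union of two unbounded continua in $X^c$.
\end{theorem}

Our proof also answers the part of \cite[Question 9.1]{RS17} that concerns $A_R(f)$.

\begin{theorem}\label{levels}
Either $A_R(f)$ is connected for all $R>R(f)$, or it has uncountably many components for all $R>R(f)$. The second case occurs exactly when $A_R(f)^c$ contains an unbounded continuum for some $R>R(f)$.
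\end{theorem}

A {\it spider's web} is a connected set that contains the boundaries of an increasing sequence of bounded simply connected domains exhausting $\C$. Theorem 1.3 of \cite{RS17} asserts that if $A_R(f)$ is not a spider's web, then it has uncountably many components for a dense set of values of $R$. Theorem~\ref{levels} gives this conclusion for every $R$, but under the stronger hypothesis that $A_R(f)$ is disconnected. The change of hypothesis is necessary, because the assertion as it stands is false.

\begin{theorem}\label{example}
There is a transcendental entire function $f$ such that, for every $R>R(f)$, the set $A_R(f)$ is connected and is not a spider's web.
\end{theorem}

{\it Remarks}\; 1. In \cite[Section 5]{RS17}, an arc running between two points of a component $\Delta$ of $A_R(f)$ is taken to enclose, together with part of $\Delta$, a bounded domain. This need not happen when $\Delta$ is unbounded. The abstract of the journal version of \cite{RS17} does not mention the dichotomy, and we make no claim about the statements in that version.

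2. Rempe \cite{R} has noted that, for functions in the Eremenko--Lyubich class, $A_R(f)$ has uncountably many components for all large $R$.

\medskip
The proof of Theorem~\ref{main} in \cite{RS17} uses Wiman--Valiron theory to build a sequence of quadrilaterals and orbits passing through them. It pulls a doubly indexed family of `escape channels' back along this sequence, takes Hausdorff limits, and then transfers the result from a large disc to $D$. We need none of these steps. We work inside $D$ with one high iterate of $f$, and show that fast escaping points close to one another can be separated by a preimage of the given continuum together with two short paths. The analysis consists of Beurling's estimate and Harnack's inequality. Repeating this one step gives both Theorem~\ref{main} and Theorem~\ref{levels}.

The idea of interlacing escaping and non-escaping continua comes from \cite{RS17}. A related construction of uncountably many components near a point of $J(f)$, for the set of unbounded orbits, appears in \cite{ORS}. Our use of harmonic measure was suggested by work on accesses to infinity from unbounded Fatou components \cite{BD,BW}.

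Section~\ref{prelim} lists the standard results that we use. The separation step is in Section~\ref{barriers}, and Theorems~\ref{main} and~\ref{levels} are deduced in Section~\ref{proofs}. Section~\ref{exproof}, which is not needed for those two theorems, contains the example, and Section~\ref{questions} has two questions.

\section{Preliminary results}\label{prelim}
We write $D(p,r)$ for the open disc with centre $p$ and radius $r$. The first lemma is classical plane topology; see \cite{N} and \cite[\S\S 47, 57]{K}. Parts (a) and (b) are forms of the boundary bumping theorem, and part (c) is the Phragm\'en--Brouwer property.

\begin{lemma}\label{top}
\begin{itemize}
\item[(a)] A closed set $Y\subset\C$ has no bounded components if and only if $Y\cup\{\infty\}$ is connected.
\item[(b)] If an unbounded continuum $\Gamma$ meets a bounded open set $G$, then $\Gamma\cap G$ contains a continuum with more than one point, and $\Gamma\setminus G$ contains an unbounded continuum that meets $\partial G$.
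\item[(c)] Let $Z$ be $\C$ or a closed disc in $\hat\C$. If a closed subset of $Z$ separates two points in $Z$, then so does one of its components.
\item[(d)] Let $Z$ be a closed disc in $\hat\C$ and let $p,p'\in\partial Z$ be distinct. A continuum in $Z\setminus\{p,p'\}$ that meets both arcs of $\partial Z\setminus\{p,p'\}$ separates $p$ from $p'$ in $Z$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{pull}
If $g$ is a non-constant entire function and the closed set $Y\subset\C$ has no bounded components, then neither does $g^{-1}(Y)$.
\end{lemma}
\begin{proof}
Otherwise, by Lemma~\ref{top}\,(a), there is an open set $O$ for which $O\cap g^{-1}(Y)$ is compact and non-empty. Its image $g(O)\cap Y$ is then compact, non-empty and open in $Y$, so $Y\cup\{\infty\}$ is disconnected.
\end{proof}

We quote two results about escaping points. The set $A_R(f)$ is non-empty and has no bounded components (\cite{BH} and \cite[Theorem 1.1]{RS12}), and $I(f)\cup\{\infty\}$ is connected \cite[Theorem 4.1]{RS11}. The latter is used only to see that the hypothesis of Theorem~\ref{main} holds when $I(f)$ is disconnected. It is immediate from the definition and the maximum principle that $A_R(f)$ is closed, avoids $D(0,R)$, decreases as $R$ increases, and satisfies
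\begin{equation}\label{shift}
A_R(f)=f^{-n}\big(A_{M^n(R)}(f)\big),\quad\text{for } n\ge0.
\end{equation}

\begin{lemma}\label{slow}
If $R>R(f)$, then $f^n/M^n(R)\to0$ locally uniformly in $A_R(f)^c$.
\end{lemma}
\begin{proof}
If $z\notin A_R(f)$, then there are $m\ge0$ and $r\in(R(f),M^m(R))$ with $|f^m|<r$ near $z$. Hence $|f^{m+j}|\le M^j(r)$ near $z$, for all $j\geq 0$. Since $\log M(t)$ is convex in $\log t$ and $f$ is transcendental, $M(t')/M(t)\ge(t'/t)^2$ whenever $t'>t$ and $t$ is large. Therefore $M^j(r)/M^{m+j}(R)\to0$ as $j\to\infty$.
\end{proof}

Finally, we need a weak form of Beurling's estimate; see \cite[Section III.9]{GM}. The estimate says that if a continuum joins $D(p,\delta r)$ to $\partial D(p,r)$, then in its complement the harmonic measure of $\partial D(p,r)$ is at most $C\sqrt\delta$ at points of $D(p,\delta r)$, with $C$ absolute. By the maximum principle, this gives the following.

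\begin{lemma}\label{Beurling}
There is an absolute constant $\delta\in(0,1)$ with the following property. Let $\Omega\subset D(p,r)$ be an open set whose complement contains an unbounded continuum meeting $D(p,\delta r)$. Let $u$ be continuous on $\ol\Omega$ and harmonic in $\Omega$, with $u\le1$ on $\ol\Omega$ and $u\le0$ on $\partial\Omega\cap D(p,r)$. Then $u\le 1/6$ in $\Omega\cap D(p,\delta r)$.
\end{lemma}

\section{Constructing barriers}\label{barriers}
In this section we fix $R>R(f)$ and $k\ge0$, and put
\[
A=f^{-k}(A_R(f)).
\]
This set is closed and, by Lemma~\ref{pull}, has no bounded components. We also fix an unbounded continuum $\Gamma$ that avoids $A_{R'}(f)$ for some $R'>R(f)$. A {\it barrier} for an open disc $U$ is a closed set $S\subset\C\setminus A$ such that $S\setminus U\subset f^{-n}(\Gamma)$ for some $n$.

\begin{lemma}\label{split}
Every open disc $U$ that meets $\partial A$ contains two points of $\partial A$ that are separated in $\C$ by a barrier for $U$.
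\end{lemma}

\begin{proof}
We construct four paths leaving a point $z_0$, which lead alternately to $A$ and to a preimage of $\Gamma$.

\smallskip
{\it Step 1: four directions.} By Lemma~\ref{top}\,(b), $U\cap A$ contains a continuum with more than one point. Choose $z_0$ in the open set $U\setminus A$ so that no line through $z_0$ contains this continuum. Then infinitely many rays from $z_0$ meet $U\cap A$. Take four of them, numbered in cyclic order, and let $p_i\in U$ be the first point of $A$ on the $i$th ray.

Choose $r>0$ so small that the discs $U_i=D(p_i,r)$ have closures in $U\setminus\{z_0\}$, and that these closures lie in four convex sectors which meet only at their common vertex $z_0$. With $\delta$ as in Lemma~\ref{Beurling}, take $z_i\in[z_0,p_i)$ with $|z_i-p_i|<\delta r$. Then
\[
T=\bigcup_{i=1}^4\,[z_0,z_i]
\]
is compact and avoids $A$. Let $\Omega_i$ be the component of $U_i\setminus A$ containing $z_i$.

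\smallskip
{\it Step 2: a harmonic measure estimate.} For $n\ge k$, put
\[
g=f^n,\qquad \rho=M^{n-k}(R),\qquad B=D(0,\delta\rho).
\]
Then $A=g^{-1}(A_\rho(f))$, by \eqref{shift}. Using Lemma~\ref{slow}, we fix $n$ so large that
\begin{equation}\label{largen}
\Gamma\cap A_\rho(f)=\emptyset,\qquad \Gamma\cap B\ne\emptyset,\qquad g(T)\subset D(0,\delta\rho/10).
\end{equation}
For an unbounded continuum $Y\subset\Gamma$, let $v_Y:\C\to[0,1]$ be the continuous function that equals $1$ on $Y$, equals $0$ on $A_\rho(f)$, and is harmonic elsewhere. This is the harmonic measure of $Y$ in the complement of $Y\cup A_\rho(f)$. It is continuous because each boundary point lies in an unbounded continuum in $Y\cup A_\rho(f)$, and so is regular for the Dirichlet problem.

We claim that
\begin{equation}\label{key}
\text{if $Y$ avoids some $g(\Omega_i)$, then $Y\cap B=\emptyset$ and $v_Y\le\tfrac13$ on $g(T)$.}
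\end{equation}
Indeed, $v_Y\circ g$ is then harmonic in $\Omega_i$ and vanishes on $\partial\Omega_i\cap U_i\subset A$. The component of $A$ containing $p_i$ is unbounded, so Lemma~\ref{Beurling} gives
\[
v_Y(g(z_i))\le\tfrac16 .
\]
If $Y$ met $B$, then Lemma~\ref{Beurling}, applied to $1-v_Y$ in $D(0,\rho)\setminus Y$, would give $v_Y\ge5/6$ throughout $B$. This is impossible, since $g(z_i)\in B$. So $Y$ avoids $B$, and $v_Y$ is harmonic in $B$. By \eqref{largen} and Harnack's inequality, $v_Y\le(11/9)^2\cdot\frac16<\frac13$ on $g(T)$. This proves \eqref{key}.

\smallskip
{\it Step 3: two paths to a preimage of $\Gamma$.} Let $i\in\{2,4\}$. Since $\Gamma$ meets $B$, it meets the bounded open set $g(\Omega_i)$, by \eqref{key}. By Lemma~\ref{top}\,(b), there is an unbounded continuum $Y_i\subset\Gamma\setminus g(\Omega_i)$ that meets $\partial g(\Omega_i)\subset g(\partial\Omega_i)$. Put
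\[
E=g^{-1}(Y_2\cup Y_4).
\]
This closed set avoids $A$. It also avoids $T$, by \eqref{key}, and $E\cup\{\infty\}$ is connected, by Lemma~\ref{pull}.

By construction, $E$ contains a point $b_i\in\partial\Omega_i$. As $b_i\notin A$, there is a path from $z_i$ to $b_i$ in $\ol{U_i}\setminus A$. Let $\beta_i$ be the segment $[z_0,z_i]$ followed by this path.

\smallskip
{\it Step 4: two paths to $A$.} Let $j\in\{1,3\}$, and let $\Omega$ be the component of $U_j\setminus E$ containing $z_j$. Suppose that $\Omega$ avoids $A$. Then
\[
u=1-v_{Y_2}\circ g-v_{Y_4}\circ g
\]
is harmonic in $\Omega$, with $u\le1$ everywhere and $u\le0$ on $\partial\Omega\cap U_j\subset E$. The complement of $\Omega$ contains the component of $A$ through $p_j$, so Lemma~\ref{Beurling} gives $u(z_j)\le1/6$. But $u(z_j)\ge1/3$, by \eqref{key}.

Hence $\Omega$ meets $A$. As $z_j\notin A$, there is a path in $\Omega$ from $z_j$ to a point $a_j\in\partial A$. Let $\alpha_j$ be the segment $[z_0,z_j]$ followed by this path, and note that $\alpha_j$ avoids $E$.

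\smallskip
{\it Step 5: separation.} The set $S=\beta_2\cup\beta_4\cup E$ is a barrier for $U$. Suppose that a path in $\C\setminus S$ joins $a_1$ to $a_3$. Together with $\alpha_1$ and $\alpha_3$, it forms a closed curve that meets $S$ only at $z_0$. Since $(S\setminus\{z_0\})\cup\{\infty\}$ is connected, this curve has winding number $0$ about each point of $S\setminus\{z_0\}$.

Near $z_0$, however, the curve runs once along $[z_3,z_0]\cup[z_0,z_1]$, and $\beta_2$ and $\beta_4$ leave $z_0$ on opposite sides of it. So the winding numbers about points of $\beta_2$ and $\beta_4$ near $z_0$ differ by $1$, a contradiction. Thus $S$ separates $a_1$ from $a_3$.
\end{proof}

\begin{corollary}\label{cantor}
If an open disc $D$ meets $\partial A$, then there is an uncountable set $C\subset D\cap A$, any two points of which are separated in $\C$ by a barrier for $D$.
\end{corollary}
\begin{proof}
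By Lemma~\ref{split}, each open disc $U\subset D$ that meets $\partial A$ contains the closures of two open discs centred on $\partial A$, and these closures are separated by a barrier for $U$. Such a barrier is also a barrier for $D$. Start with $D$ and repeat this in each new disc. Every infinite sequence of choices gives a nested sequence of closed discs, whose intersection meets $A$. Form $C$ by taking one point of $A$ from each of these intersections.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{levels}}\label{proofs}
We begin with an observation from \cite{RS17}: if $X$ is one of $I(f)$, $A(f)$ and $A_R(f)$, and $X$ is disconnected, then $X^c$ contains an unbounded continuum. To see this, split $X$ into two non-empty relatively closed sets. The points equidistant from these sets form a closed subset of $X^c$ that separates two points of $X$. By Lemma~\ref{top}\,(c), so does one of its components. This component is unbounded, since $X\cup\{\infty\}$ is connected.

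\begin{proof}[Proof of Theorem~\ref{levels}]
If some $A_{R'}(f)$ is disconnected, then its complement contains an unbounded continuum $\Gamma$. Given any such $\Gamma$ and any $R>R(f)$, apply Corollary~\ref{cantor} with $k=0$ and any disc $D$ meeting $\partial A_R(f)$. Barriers avoid $A_R(f)$, so the points of $C$ lie in distinct components of $A_R(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Gamma\subset X^c$ be an unbounded continuum and fix $R>R(f)$, so that $\Gamma$ avoids $A_R(f)$. By Montel's theorem, $D$ meets $A=f^{-k}(A_R(f))$ for some $k$. Also $D\not\subset A$, since otherwise the iterates $f^n$, $n\ge k$, would omit $D(0,R)$ in $D$ and so be normal there. Thus $D$ meets $\partial A$, and Corollary~\ref{cantor} provides an uncountable set $C\subset D\cap A$.

For $c\in C$, let $K_c$ be the component of $A$ containing $c$. By Lemma~\ref{top}\,(b), $K_c\setminus D$ contains an unbounded continuum $\Phi_c$ that meets $\partial D$. As $A\subset X$, this continuum lies in a component $X_c$ of $X\setminus D$.

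Let $c,c'\in C$ be distinct, and let $S$ be a barrier for $D$ that separates them. By complete invariance, $S\setminus D\subset X^c$. So the connected sets $K_c\cup X_c$ and $K_{c'}\cup X_{c'}$ avoid $S$, and they lie in different components of $\C\setminus S$. In particular, $X_c\ne X_{c'}$.

It remains to extract two separating continua from $S$. Take $p\in\Phi_c\cap\partial D$ and $p'\in\Phi_{c'}\cap\partial D$. The set $(S\setminus D)\cup\{\infty\}$ separates $p$ from $p'$ in the closed disc $Z=\hat\C\setminus D$. By Lemma~\ref{top}\,(c), so does one of its components, $F$ say. Then $F$ meets both arcs of $\partial D\setminus\{p,p'\}$. It also meets the connected set $\Phi_c\cup\Phi_{c'}\cup\{\infty\}$, so $\infty\in F$.

By Lemma~\ref{top}\,(a), the components of $F\setminus\{\infty\}$ are unbounded continua in $X^c$. Choose one, $\Gamma'$, that meets the first arc and one, $\Gamma''$, that meets the second. By Lemma~\ref{top}\,(d), $\Gamma'\cup\Gamma''\cup\{\infty\}$ separates $p$ from $p'$ in $Z$. Hence $\Gamma'\cup\Gamma''$ separates $X_c$ from $X_{c'}$ in $\C\setminus D$.
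\end{proof}

\section{Proof of Theorem~\ref{example}}\label{exproof}
We make $f$ small on a sequence of tight spirals and on a sequence of long segments. The spirals force all the components of $A_R(f)$ through a common point. The segments prevent $A_R(f)$ from being a spider's web, an idea that is present in \cite{RS13}.

\begin{lemma}\label{spiral}
Let $P$ be a polynomial of degree $d\ge2$, let $\eps>0$, and suppose that $s>1$ is not the modulus of a critical value of any iterate of $P$. Then there is an arc $\sigma\subset\{w:s\le|w|<2s\}$ with the following property. If $1\le n\le s$ and $G$ is a component of $\{|P^n|<s\}$, then every unbounded continuum that meets $G$ and avoids $P^{-n}(\sigma)$ passes within $\eps$ of each point of $\partial G$.
\end{lemma}
\begin{proof}
Choose $\eta\in(0,s)$ so small that, for $1\le n\le s$, the annulus $H=\{s\le|w|\le s+\eta\}$ contains no critical value of $P^n$, and each lift under $P^n$ of a radial segment of $H$ has length less than $\eps$. Take an integer $N\ge2d^s$ and put
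\[
\sigma=\{(s+\eta t)e^{2\pi iNt}:0\le t\le1\}.
\]
The component of $P^{-n}(H)$ containing $\partial G$ is an annulus that surrounds $G$ and covers $H$ with degree at most $N/2$. So a lift of $\sigma$ winds at least twice round this annulus. Given $z\in\partial G$, let $\ell$ be the lifted radial segment that starts at $z$. The union of $\ell$ and the lift of $\sigma$ contains a closed curve surrounding $G$. A continuum as in the statement meets this curve, so it meets $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Let $\mathcal E$ be the space of entire functions fixing $0$, with the completely metrisable topology of locally uniform convergence. For $k\ge2$, let $\mathcal U_k$ consist of those $f\in\mathcal E$ for which there are $P\in\mathcal E$, $s>k$ and $\sigma$ as in Lemma~\ref{spiral}, with $\eps=1/k$, such that
\begin{itemize}
\item[(i)] for $1\le n\le s$, we have $|f^n-P^n|<1$ on $\{|P^n|\le s\}$ and $|f^{n+1}|<1$ on $P^{-n}(\sigma)$;
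\item[(ii)] $|f|<1$ on $[2s,L]$, for some $L>\max\{2s,M^k(2s,f)\}$.
\end{itemize}
These are strict inequalities on finitely many compact sets, so $\mathcal U_k$ is open.

To see that $\mathcal U_k$ is dense, take a polynomial $P\in\mathcal E$ of degree at least $2$. Choose $s>k$ and $\sigma$ as in Lemma~\ref{spiral}, with $s$ so large that $|P(z)|>4|z|$ for $|z|\ge s/2$. Thicken $\sigma$ to a closed Jordan domain $\sigma^*\subset\{s/2<|w|<2s\}$ that contains $\sigma$ in its interior.

Arakelyan's theorem \cite[Chapter IV]{G} states that if $F\subset\C$ is closed, and $\hat\C\setminus F$ is connected and locally connected at $\infty$, then every function continuous on $F$ and holomorphic in its interior is a uniform limit on $F$ of entire functions. So there are entire functions $f_m$ that tend uniformly to $P$ on $\ol{D(0,s/2)}$ and to $0$ on $\sigma^*\cup[2s,\infty)$. After subtracting $f_m(0)$, we have $f_m\in\mathcal E$.

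If $|P^n(z)|\le2s$, then $z,P(z),\dots,P^{n-1}(z)$ all lie in $D(0,s/2)$. Hence $f_m^n\to P^n$ uniformly on $\{|P^n|\le2s\}$, for each $n\le s$. It follows that $f_m\in\mathcal U_k$ for large $m$. Since $s$ can be arbitrarily large, $P\in\ol{\mathcal U_k}$, and so $\mathcal U_k$ is dense.

By Baire's theorem, some $f$ lies in every $\mathcal U_k$. It is non-constant by (i), and so transcendental by (ii). Fix $R>R(f)$. In the rest of the proof, $P$, $s$, $\sigma$ and $L$ depend on $k$.

\smallskip
{\it The set $A_R(f)$ is connected.} Let $K$ and $K'$ be components of $A_R(f)$. Choose $r>R$ so that $D(0,r)$ meets both, and so that $M(t)>t+2$ for $t\ge r$. Fix a point $a\in A_{M^2(r)}(f)$.

For large $k$, let $n$ be the largest integer with $M^n(r)<s-1$. Then $1\le n\le s$ and $M^{n+1}(R)>1$, so $A_R(f)$ avoids $P^{-n}(\sigma)$, by (i). Let $G$ be the component of $\{|P^n|<s\}$ containing $0$. By (i), we have $|f^n|>s-1$ on $\partial G$, so $D(0,r)\subset G$. We also have $|f^n|<s+1$ in $G$, whereas
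\[
|f^n(a)|\ge M^{n+2}(r)\ge M(s-1)>s+1.
\]
Thus $a\notin G$, and $\partial G$ meets the segment $[0,a]$. By Lemma~\ref{spiral}, $K$ and $K'$ pass within $1/k$ of the same point of $[0,a]$. Since this holds for all large $k$, the closed sets $K$ and $K'$ meet. Hence $K=K'$.

\smallskip
{\it The set $A_R(f)$ is not a spider's web.} Otherwise there are a domain $V$ and an integer $j\geq 0$ such that $0\in V\subset D(0,M^j(R))$ and $\partial V\subset A_R(f)$. Take $k>j$ so large that $2s\ge R$, and let $n\ge1$ be the least integer with $M^n(R)>2s$. By (ii), the segment $[0,L]$ avoids $A_{M^n(R)}(f)$, and this set contains $f^n(\partial V)\supset\partial f^n(V)$. As $0\in f^n(V)$, we deduce that $L\in f^n(V)$. Therefore
\[
L\le M^{n+j}(R)\le M^{j+1}(2s)\le M^k(2s),
\]
which contradicts (ii).
\end{proof}

\section{Open questions}\label{questions}
Our barriers may pass through escaping points inside $D$, so they do not settle the remaining part of \cite[Question 9.1]{RS17}.

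\begin{question}
If $I(f)$ or $A(f)$ is disconnected, must it have uncountably many components?
\end{question}

The proof of Theorem~\ref{example} gives no control over the growth of $f$.

\begin{question}
If $f$ has finite order and $A_R(f)$ is connected, must $A_R(f)$ be a spider's web?
\end{question}

\end{document}
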